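\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\e{{\rm e}}
\newcommand\dd{{\rm d}}
\newcommand\ddt{\frac{\dd}{\dd t}}
\newcommand\de{\partial}
\newcommand\cB{{\mathcal B}}
\newcommand\cL{{\mathcal L}}
\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\RR{{\mathbb R}}
\newcommand\TT{{\mathbb T}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand\wlin{w^{\rm lin}}
\newcommand\wrem{w^{\rm rem}}
\newcommand\vlin{v^{\rm lin}}
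\newcommand\vrem{v^{\rm rem}}

\begin{document}
\title[A short proof of the stability of $3d$ stratified Couette flow]{A short proof of the stability of viscous three-dimensional stratified Couette flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Coti Zelati, Del Zotto and Widmayer on the stability of stratified Couette flow in the viscous $3d$ Boussinesq equations. The $x$-dependent modes are controlled by Duhamel's formula and a bound for one scalar ordinary differential equation. For the $x$-independent modes we subtract the linear internal gravity wave and estimate the remainder in energy. The argument gives the threshold $\nu^\gamma$ for every $\gamma>\frac56$, uniformly in the Brunt-V\"ais\"al\"a frequency $\beta>\frac12$. The original exponents were $\frac{11}{12}$ and, for large $\beta$, $\frac89$.
\end{abstract}

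\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
We consider a viscous, heat conducting fluid in the channel $\TT\times\RR\times\TT$, governed by the Boussinesq system
\begin{equation*}
\begin{cases}
\de_t \mathsf v+(\mathsf v\cdot\nabla)\mathsf v+\nabla \mathsf p=\nu\Delta \mathsf v+\mathfrak g\vartheta\, \vec e_y,\qquad \nabla\cdot \mathsf v=0,\\
\de_t\vartheta+\mathsf v\cdot\nabla\vartheta=\nu\Delta\vartheta,
\end{cases}
\end{equation*}
with viscosity and diffusivity $\nu\in(0,1)$ and gravity $\mathfrak g>0$. For $\alpha>0$, the stably stratified Couette flow $\mathsf v^s=(y,0,0)$, $\vartheta^s=1+\alpha y$ is a steady solution. If we set $\mathsf v=\mathsf v^s+u$ and $\vartheta=\vartheta^s-\sqrt{\alpha/\mathfrak g}\,\theta$, and denote by $\beta=\sqrt{\alpha\mathfrak g}$ the Brunt-V\"ais\"al\"a frequency, the system becomes
\begin{equation}\label{eq:pert}
\begin{cases}
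\de_t u+y\de_xu+u^2\vec e_x+(u\cdot\nabla)u+\nabla p=\nu\Delta u-\beta\theta\, \vec e_y,\qquad \nabla\cdot u=0,\\
\de_t\theta+y\de_x\theta-\beta u^2+u\cdot\nabla\theta=\nu\Delta\theta,
\end{cases}
\end{equation}
where $u=(u^1,u^2,u^3)$.

We use the terminology of \cite{CZDZW24}. The average in $x$ of a function $\varphi$ is its \emph{zero mode} $\varphi_0$, and $\varphi_{\neq}:=\varphi-\varphi_0$ collects the \emph{nonzero modes}. For a function $\varphi$ of $(y,z)$ we write $\overline\varphi$ for the average in $z$, and $\widetilde\varphi:=\varphi-\overline\varphi$. Thus $\overline\varphi_0$ and $\widetilde\varphi_0$ are the \emph{double zero} and \emph{simple zero} modes.

\begin{theorem}[Transition threshold]\label{thm:main}
Let $\frac56<\gamma\leq\frac89$. There are constants $c,C>0$, depending only on $\gamma$, with the following property. Let $0<\nu<1$ and $\beta>\frac12$, and let the data satisfy $\nabla\cdot u(0)=0$,
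\begin{equation}\label{eq:mean}
\iint_{\TT\times\TT}u^3(0)\,\dd x\,\dd z=\iint_{\TT\times\TT}\theta(0)\,\dd x\,\dd z=0,
\end{equation}
and
\begin{equation}\label{eq:size}
\norm{u(0)}_{H^6\cap W^{9,1}}+\norm{\theta(0)}_{H^6\cap W^{9,1}}\leq\eps\leq c\nu^\gamma.
\end{equation}
Then \eqref{eq:pert} has a unique global solution in $C([0,\infty);H^5)$. It belongs to $C([0,\infty);H^n)$ for every integer $n\geq5$ such that the data lie in $H^n$. Moreover, with $\lambda:=\frac{2\beta-1}{2\beta+1}$, for all $t>0$ we have
\begin{equation}\label{eq:damping}
\norm{u^1_{\neq}(t)}_{L^2}+\jb{t}^{\frac32}\norm{u^2_{\neq}(t)}_{L^2}+\norm{u^3_{\neq}(t)}_{L^2}+\jb{t}^{\frac12}\norm{\theta_{\neq}(t)}_{L^2}\leq C\eps\lambda^{-\frac12}\e^{-\nu^{\frac13}t}
\end{equation}
and
\begin{equation}\label{eq:dispersion}
\norm{u^2_0(t)}_{L^\infty}+\norm{\widetilde u^3_0(t)}_{L^\infty}+\norm{\widetilde\theta_0(t)}_{L^\infty}\leq C\eps\beta^{-\frac13}\left(t^{-\frac13}\e^{-\nu t}+\nu^{-\frac23}\eps\right).
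\end{equation}
\end{theorem}

The case $\gamma=\frac89$ contains the main theorem of Coti Zelati, Del Zotto and Widmayer \cite[Theorem 1]{CZDZW24}, with absolute constants. That theorem concerns data of size $\eps$ in $H^{2m+1}\cap W^{2m+5,1}$, $m\geq3$, for which all the $x$-$z$-means vanish. It assumes either $\beta>\frac12$ and $\eps\leq c_1\nu^{\frac{11}{12}}$, or $\beta>c_2\nu^{-\frac12}$ and $\eps\leq c_1\nu^{\frac89}$. Its conclusions are global existence and uniqueness in $C_tH^{2m}$, the bound \eqref{eq:dispersion}, and the bound \eqref{eq:damping} with the slower factor $\e^{-\lambda\nu^{1/3}t}$. With $c_1=c$ and $c_2=\frac12$, both sets of hypotheses imply ours.

The purpose of this article is the proof, which is much shorter than the original one. It uses no estimate from \cite{CZDZW24}. The outside ingredients are van der Corput's lemma, the product estimate in Sobolev spaces, and the usual fixed point argument for local existence.

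\begin{remark}
The proof gives slightly more than is stated.
\begin{itemize}
\item[$-$] The endpoint $\gamma=\frac56$ is allowed if $c$ and $C$ may depend on a positive lower bound for $\lambda$; see Remark \ref{rem:endpoint}. We do not claim that this exponent is optimal.
\item[$-$] Condition \eqref{eq:mean} can be replaced by $\norm{(\overline u^3_0,\overline\theta_0)(0)}_{H^5}\leq\nu^{\frac16}\eps$. One only has to put these means into the initial value of the remainder in \eqref{eq:split}.
\end{itemize}
\end{remark}

\subsubsection*{Context}
For homogeneous fluids, Sobolev thresholds for the $3d$ Couette flow were obtained in \cite{BGM17,WZ21,CWZ20}. The best exponent there is $1$, which is the scale set by the lift-up effect. The two-dimensional linear theory of stratified Couette flow goes back at least to Hartman \cite{H75}; sharp decay rates were proved with special functions in \cite{YL18} and with a symmetrized energy in \cite{BCZD22}. In $3d$, stratification removes the lift-up effect \cite{CZDZ23}, and \cite{CZDZW24} used the dispersion of internal gravity waves to reach an exponent below $1$. We know of no later improvement or simplification of that theorem on $\TT\times\RR\times\TT$.

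\smallskip\noindent\emph{Related systems.}
Rotation has a similar effect \cite{CZDZW25}. For the Navier-Stokes-Coriolis system on $\TT\times\RR\times\TT$, Li, Sun, Wang, Wei and Zhang \cite{LSWWZ25} reached the exponent $\frac56$ with no condition on the means. For the Boussinesq system on $\TT\times\RR^2$, where the waves decay faster, Chen and Zhang \cite{CZ26} obtained the exponent $\frac23$ up to logarithms, with weaker damping rates. They also state that the rates in \eqref{eq:damping} hold on that domain for exponents above $\frac34$. Rotation and stratification together are treated in \cite{HLSX26}. Like \cite{CZDZW24}, the works \cite{LSWWZ25,CZ26,HLSX26} estimate the nonzero modes by energies with time-dependent Fourier multipliers, in unknowns adapted to the linear flow.

\smallskip\noindent\emph{Ideas taken from earlier work.}
From \cite{CZDZW24} we take the unknown $u^1_0+\beta^{-1}\theta_0$, the observation that double zero modes do not interact with each other, the form of the linear dispersive estimate (which we reprove), and the derivation of \eqref{eq:dispersion} from it by Duhamel's formula. That paper also splits $u^2_0$ into a linear and a nonlinear part, as one step of its bootstrap. Subtracting a linear or approximate solution is known in this subject as quasi-linearization; see \cite{CWZ20,LLZ25} and, for the rotating Boussinesq system, \cite{HLSX26}. Energy estimates for the zero modes in the original unknowns appear in \cite{LSWWZ25}. Deducing a threshold from linear bounds and a crude product estimate is a classical strategy \cite{KLH94}, which we carry out in the manner of Fujita and Kato \cite{FK64}. Finally, Lemma \ref{lem:ode} is a two-time version of the linear bounds in \cite{H75,YL18,BCZD22,CZDZ23}, and its energy is a variant of the one in \cite{BCZD22}.

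\subsubsection*{About the proof of Theorem \ref{thm:main}}
The simplification comes from two observations, which we describe at the endpoint $\gamma=\frac56$.
\begin{enumerate}
\item (Nonzero modes) Over a time $r$, the inviscid linear flow amplifies a Fourier mode by at most about $\jb{r}^{\frac12}$. Viscosity stops this growth at $r\approx\nu^{-\frac13}$, so it costs a factor $\nu^{-\frac16}$. Absorbing the derivative in the nonlinearity and integrating in time costs $\nu^{-\frac23}$. The total is $\nu^{-\frac56}$, and no property of the nonlinearity is needed beyond its divergence form. The decay rates in \eqref{eq:damping} are not used to close the estimates. They follow afterwards, in a weaker norm.
\item (Zero modes) Dispersion is needed in the bootstrap only for the \emph{linear} wave, which has size $\nu^{-\frac16}\eps$ in $L^2_tW^{5,\infty}$. The remainder, double zero modes included, then has size $\nu^{-\frac23}\eps^2$. This is much smaller than $\nu$ when $\eps\ll\nu^{\frac56}$, and at that size the basic energy estimate suffices.
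\end{enumerate}
As a result there are no ghost weights and no case analysis over the components of the nonlinearity, and the double zero modes need no estimate of their own.

\subsection{The equations and the unknowns}\label{ssec:unknowns}
We pass to the moving frame by setting
\[
F=(U,\Theta),\qquad F(t,x,y,z):=(u,\theta)(t,x+ty,y,z).
\]
This preserves $L^2$ norms and zero modes, and it preserves the class $C_tH^n$. The gradient becomes $\nabla_L=(\de_x,\de_y-t\de_x,\de_z)$. At the frequency $(k,\eta,l)\in\ZZ\times\RR\times\ZZ$ its symbol is $i\xi(t)$, where
\[
\xi(t)=(\xi_1,\xi_2,\xi_3)(t):=(k,\eta-kt,l).
\]
Let $\Delta_L=\nabla_L\cdot\nabla_L$, and let $\PP_L$ act as the Leray projection associated with $\nabla_L$ on the velocity and as the identity on the temperature. Solving for the pressure, we write \eqref{eq:pert} as
\begin{equation}\label{eq:F}
\de_tF=\nu\Delta_LF+\cB F-\PP_L\nabla_L\cdot(U\otimes F),\qquad \nabla_L\cdot U=0.
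\end{equation}
Here the divergence acts on the first factor, and $\cB$ is the Fourier multiplier whose symbol $B(t)$ acts on $(u,\theta)\in\CC^3\times\CC$ by
\begin{equation}\label{eq:B}
B(t)(u,\theta)=\left(-u^2\vec e_x+\frac{2ku^2}{|\xi|^2}\,\xi-\beta\theta\Big(\vec e_y-\frac{\xi_2}{|\xi|^2}\,\xi\Big),\ \beta u^2\right).
\end{equation}
Since $\dot\xi=-k\vec e_y$, the quantity $\xi\cdot u$ is constant along solutions of $\ddt(u,\theta)=B(t)(u,\theta)$.

Let $S(t,s)$ be the propagator of the linear part of \eqref{eq:F}. Then
\begin{equation}\label{eq:duhamel}
F(t)=S(t,0)F(0)-\int_0^tS(t,s)\big[\PP_L\nabla_L\cdot(U\otimes F)\big](s)\,\dd s.
\end{equation}
The symbol of $\Delta_L$ is scalar. Hence the symbol of $S(t,s)$ is the solution matrix generated by $B$, multiplied by $D(t,s):=\exp(-\nu\int_s^t|\xi|^2)$. With $r=t-s$ we have
\[
\frac1r\int_s^t\xi_2^2=\Big(\xi_2(s)-\frac{kr}2\Big)^2+\frac{k^2r^2}{12}=\frac13\Big(kr-\frac32\xi_2(s)\Big)^2+\frac14\xi_2(s)^2.
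\]
So $\int_s^t|\xi|^2$ is at least $\frac1{12}k^2r^3$ and at least $\frac14r|\xi(s)|^2$. Averaging these two bounds gives
\begin{equation}\label{eq:D}
D(t,s)\leq\e^{-\nu k^2r^3/24},\qquad |\xi(s)|\,D(t,s)\lesssim(\nu r)^{-\frac12}\e^{-\nu k^2r^3/24}.
\end{equation}

For the zero modes we use the unknowns
\[
v:=(U^2_0,U^3_0),\qquad w:=(v,\Theta_0),\qquad V:=U^1_0+\beta^{-1}\Theta_0,
\]
which are functions of $(y,z)$. Let $\PP$ be the two-dimensional Leray projection on $v$ and the identity on $\Theta_0$, so that $\PP w=w$. Averaging \eqref{eq:F} in $x$, we find
\begin{align}
\de_tw&=\cL w-\PP\nabla\cdot(v\otimes w+R),\label{eq:w}\\
\de_tV&=\nu\Delta V-\nabla\cdot(vV+R_V),\label{eq:V}
\end{align}
where $\cL:=\nu\Delta+\beta\PP J\PP$, $J(a_1,a_2,a_3):=(-a_3,0,a_1)$, and
\[
R:=\big((U^2_{\neq},U^3_{\neq})\otimes(U^2_{\neq},U^3_{\neq},\Theta_{\neq})\big)_0,\qquad R_V:=\big((U^2_{\neq},U^3_{\neq})\,(U^1_{\neq}+\beta^{-1}\Theta_{\neq})\big)_0.
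\]
The lift-up term $-U^2_0$ has cancelled in \eqref{eq:V}. The operator $\PP J\PP$ is skew-adjoint on $H^5$. Therefore a solution of $\de_t\varphi=\cL\varphi-\PP\nabla\cdot Q$ or of $\de_t\varphi=\nu\Delta\varphi-\nabla\cdot Q$ obeys the energy estimate
\begin{equation}\label{eq:energy}
\norm{\varphi}_X:=\norm{\varphi}_{L^\infty_tH^5}+\nu^{\frac12}\norm{\nabla\varphi}_{L^2_tH^5}\lesssim\norm{\varphi(0)}_{H^5}+\nu^{-\frac12}\norm{Q}_{L^2_tH^5}.
\end{equation}
Finally, we separate the linear wave from the remainder:
\begin{equation}\label{eq:split}
\wlin(t):=\e^{t\cL}\widetilde w(0),\qquad \wrem:=w-\wlin.
\end{equation}
Their velocity parts $\vlin$ and $\vrem$ are divergence free. For any divergence free $L^2$ field on $\RR\times\TT$, the $z$-average of the $y$-component is constant in $y$ and hence zero. In particular $\overline U^2_0=0$, and \eqref{eq:mean} gives $\wrem(0)=0$.

\subsection{The bootstrap and the proof of Theorem \ref{thm:main}}\label{ssec:setup}
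We first recall the local theory. By \eqref{eq:D} and the bound $|B|\lesssim\beta$, the operator acting on $U\otimes F$ in \eqref{eq:duhamel} has norm $\lesssim\e^{C\beta(t-s)}(\nu(t-s))^{-\frac12}$ on every $H^n$. Also
\[
\norm{U\otimes F}_{H^n}\lesssim_n\norm{F}_{H^5}\norm{F}_{H^n},\qquad n\geq5.
\]
The contraction principle and Gr\"onwall's inequality then give a unique maximal solution $F\in C([0,T^*);H^5)$. It retains any higher $H^n$ regularity of the data on $[0,T^*)$, and $T^*=\infty$ if $\norm{F(t)}_{H^5}$ stays bounded.

For $T<T^*$, with all time norms taken on $[0,T]$, define
\begin{equation}\label{eq:Z}
Z(T):=\sup_{0\leq t\leq T}\e^{2\nu^{\frac13}t}\norm{F_{\neq}(t)}_{H^5}+\norm{V}_X+\nu^{-\frac16}\norm{\wrem}_X,\qquad M:=\eps+Z(T).
\end{equation}
By \eqref{eq:energy}, $Z$ is finite and continuous, $Z(0)\lesssim\eps$, and $\norm{\wlin}_X\lesssim\eps$. Since $\beta^{-1}<2$ and $\nu<1$, it follows that
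\begin{equation}\label{eq:Fbound}
\norm{F(t)}_{H^5}\lesssim M,\qquad 0\leq t\leq T.
\end{equation}
The space $H^5$ is an algebra, and a product of two zero modes is a zero mode. Hence
\begin{equation}\label{eq:flux}
\norm{(U\otimes F)_{\neq}(t)}_{H^5}+\norm{R(t)}_{H^5}+\norm{R_V(t)}_{H^5}\lesssim\norm{F(t)}_{H^5}\norm{F_{\neq}(t)}_{H^5}\lesssim M^2\e^{-2\nu^{\frac13}t}.
\end{equation}

Theorem \ref{thm:main} follows from the next three propositions. They hold under its hypotheses, for all $T<T^*$ and $0<t\leq T$.

\begin{proposition}[Nonzero modes]\label{prop:nonzero}
We have
\begin{align}
\e^{2\nu^{\frac13}t}\norm{F_{\neq}(t)}_{H^5}&\lesssim\eps+\nu^{-\gamma}M^2,\label{eq:nonzero1}\\
\e^{\nu^{\frac13}t}\Big(\jb t^{\frac32}\norm{U^2_{\neq}(t)}_{L^2}+\jb t^{\frac12}\norm{\Theta_{\neq}(t)}_{L^2}\Big)&\lesssim\lambda^{-\frac12}\big(\eps+\nu^{-\gamma}M^2\big).\label{eq:nonzero2}
\end{align}
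\end{proposition}

\begin{proposition}[Zero modes]\label{prop:zero}
We have $\norm{V}_X+\nu^{-\frac16}\norm{\wrem}_X\lesssim\eps+\nu^{-\frac56}M^2$.
\end{proposition}

\begin{proposition}[Amplitude bound]\label{prop:Linfty}
We have $\norm{\widetilde w(t)}_{L^\infty}\lesssim\beta^{-\frac13}\big(\eps t^{-\frac13}\e^{-\nu t}+\nu^{-\frac23}M^2\big)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:nonzero1} and Proposition \ref{prop:zero}, there is $C_0=C_0(\gamma)$ such that $Z(0)\leq C_0\eps$ and
\[
Z(T)\leq C_0\eps+C_0\nu^{-\gamma}\big(\eps+Z(T)\big)^2,\qquad T<T^*.
\]
Take $c=\frac12(1+2C_0)^{-2}$. Then $Z(T)\leq2C_0\eps$ implies $Z(T)\leq\frac32C_0\eps$, so by continuity $Z\leq2C_0\eps$ on $[0,T^*)$. Thus $M\lesssim\eps$, and \eqref{eq:Fbound} gives $T^*=\infty$. Since $\nu^{-\gamma}M^2\lesssim\eps$ and $\lambda<1$, Proposition \ref{prop:nonzero} yields \eqref{eq:damping}. Since $u^2_0=\widetilde u^2_0$, Proposition \ref{prop:Linfty} yields \eqref{eq:dispersion}.
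\end{proof}

\subsection{Notation}
We write $a\lesssim b$ if $a\leq Cb$ with $C$ depending only on $\gamma$, and $a\approx b$ if $a\lesssim b\lesssim a$. In particular, implicit constants do not depend on $\nu$, $\beta$, $T$ or the frequency. We set $\jb t=(1+t^2)^{\frac12}$ and $|k,\eta,l|=(k^2+\eta^2+l^2)^{\frac12}$. Numerical superscripts on $u$ and $U$ denote components. Two exponents are fixed throughout:
\begin{equation}\label{eq:exponents}
\delta:=6\gamma-5\in\big(0,\tfrac13\big],\qquad \kappa:=\frac{1+\delta}2\in\big(\tfrac12,\tfrac23\big],\qquad\text{so that}\qquad\gamma=\frac{2+\kappa}3.
\end{equation}

\section{The nonzero modes}
We bound the inviscid linear flow at a single frequency in Section \ref{ssec:ode}, and insert the result into Duhamel's formula in Section \ref{ssec:nonzero}.

\subsection{The linear flow of one Fourier mode}\label{ssec:ode}
Fix $(k,\eta,l)$ with $k\neq0$, and put
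\[
h:=(k^2+l^2)^{\frac12},\qquad q(t):=\frac{|\xi(t)|}h.
\]
Note that $q\geq1$ and $|\dot q|\leq1$.

\begin{lemma}\label{lem:ode}
Let $f=(u,\theta)\in\CC^3\times\CC$ solve $\dot f=B(t)f$, with $\xi\cdot u=0$. Then for $s\leq t$,
\begin{align}
|f(t)|&\lesssim\min\{q(s),1+t-s\}^\kappa\,|f(s)|,\label{eq:ode1}\\
q(t)^{\frac32}|u^2(t)|+q(t)^{\frac12}|\theta(t)|&\lesssim\lambda^{-\frac12}q(s)^\kappa\,|f(s)|.\label{eq:ode2}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: Reduction to a scalar equation.} Let $\psi:=qu^2$ and $\zeta:=(lu^1-ku^3)/h$ be the usual poloidal and toroidal amplitudes. Since $ku^1+lu^3=-\xi_2u^2$, we have $|u|^2=|\psi|^2+|\zeta|^2$. From \eqref{eq:B} and $\ddt|\xi|^2=-2k\xi_2$ we get
\begin{equation}\label{eq:reduced}
q\dot\theta=\beta\psi,\qquad \ddt(q\psi)=-\beta\theta,\qquad \ddt\Big(\zeta+\frac l{\beta h}\theta\Big)=0.
\end{equation}
The last identity is the linearized conservation of potential vorticity. It gives
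\[
|\zeta(t)|\leq|\zeta(s)|+2|\theta(s)|+2|\theta(t)|,
\]
so it is enough to bound $a:=(\psi,\theta)$.

Define a new time $\tau$ by $\sinh\tau=\frac{|k|}h(t-\frac\eta k)$, and let $\sigma$ be its value at time $s$. Then $q=\cosh\tau$ and $\dot\tau=|k|/(hq)$. With $'=\dd/\dd\tau$ and $b:=\beta h/|k|\geq\beta$, the first two equations in \eqref{eq:reduced} read $\theta'=b\psi$ and $(q\psi)'=-bq\theta$. Thus $(q\theta')'+b^2q\theta=0$. Because $(q^{\frac12})''=(\frac14+\frac1{4q^2})q^{\frac12}$, the function $\chi:=q^{\frac12}\theta$ satisfies
\begin{equation}\label{eq:chi}
\chi''+\Big(b^2-\frac14\Big)\chi=\frac{\chi}{4\cosh^2\tau}.
\end{equation}
Moreover $\chi'=q^{\frac12}(b\psi+\frac12\theta\tanh\tau)$ and $b>\frac12$, so
\begin{equation}\label{eq:N}
N:=|\chi'|^2+b^2|\chi|^2\approx b^2q|a|^2.
\end{equation}

\emph{Step 2: Energy estimates.} Set
\[
E_0:=|\chi'|^2+\Big(b^2-\frac14\Big)|\chi|^2,\qquad E_\delta:=E_0+\delta^2|\chi|^2.
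\]
The term $\delta^2|\chi|^2$ keeps $E_\delta$ coercive as $b\to\frac12$. Indeed, $b^2-\frac14+\delta^2\geq4\delta^2b^2$ and $b^2-\frac14\geq(1-\frac1{4\beta^2})b^2\geq\lambda b^2$. Therefore
\begin{equation}\label{eq:coercive}
4\delta^2N\leq E_\delta\leq N,\qquad \lambda N\leq E_0\leq N,\qquad 2\delta|\chi||\chi'|\leq E_\delta.
\end{equation}
By \eqref{eq:chi},
\[
E_0'=\frac{2\,{\rm Re}(\bar\chi\chi')}{4\cosh^2\tau}\leq\frac{E_\delta}{4\delta\cosh^2\tau},\qquad E_\delta'=E_0'+2\delta^2\,{\rm Re}(\bar\chi\chi')\leq\Big(\delta+\frac1{4\delta\cosh^2\tau}\Big)E_\delta.
\]
We integrate the second inequality, using $\int_\RR\cosh^{-2}=2$, and insert the result into the first. This gives
\begin{equation}\label{eq:Ebounds}
E_\delta(\tau)\lesssim\e^{\delta(\tau-\sigma)}N(\sigma),\qquad E_0(\tau)\lesssim N(\sigma)\Big(1+\int_\RR\frac{\e^{\delta(\rho-\sigma)}}{\cosh^2\rho}\,\dd\rho\Big)\lesssim\e^{\delta|\sigma|}N(\sigma).
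\end{equation}

\emph{Step 3: Conclusion.} Recall that $q\approx\e^{|\tau|}$ and $1+\delta=2\kappa$. By \eqref{eq:N} and \eqref{eq:coercive}, the bound for $E_0$ says that
\[
q(t)|a(t)|^2\lesssim\lambda^{-1}q(s)^{2\kappa}|a(s)|^2,
\]
which proves \eqref{eq:ode2}. The bound for $E_\delta$ says that
\[
|a(t)|^2\lesssim\e^{\delta(\tau-\sigma)+|\sigma|-|\tau|}|a(s)|^2.
\]
Let $\tau_*$ be the point of $[\sigma,\tau]$ closest to $0$, and let $t_*\in[s,t]$ be the corresponding time. Then $\tau-\sigma=|\sigma|+|\tau|-2|\tau_*|$, so the exponent equals
\[
(1+\delta)(|\sigma|-|\tau_*|)-(1-\delta)(|\tau|-|\tau_*|)\leq2\kappa(|\sigma|-|\tau_*|).
\]
Hence $|a(t)|\lesssim(q(s)/q(t_*))^\kappa|a(s)|$. Since $q\geq1$ and $|\dot q|\leq1$, we have $q(s)/q(t_*)\leq\min\{q(s),1+t-s\}$, and \eqref{eq:ode1} follows.
\end{proof}

\begin{remark}\label{rem:endpoint}
Step 2 is the only place in the article where $\delta>0$ is used. We also have $E_0'\leq\frac12\lambda^{-\frac12}E_0\cosh^{-2}\tau$. So \eqref{eq:Ebounds}, and with it the lemma, holds for $\delta=0$ if the constants may depend on a lower bound for $\lambda$. This gives the endpoint $\gamma=\frac56$.
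\end{remark}

\subsection{Control of $F_{\neq}$ -- proof of Proposition \ref{prop:nonzero}}\label{ssec:nonzero}
Let $r=t-s>0$. Since $1+r\leq\nu^{-\frac13}(1+\nu^{\frac13}r)$, we have
\begin{equation}\label{eq:cubic}
\e^{-\nu r^3/24}\lesssim\e^{-3\nu^{\frac13}r},\qquad (1+r)^\kappa\e^{-\nu r^3/24}\lesssim\nu^{-\frac\kappa3}\e^{-3\nu^{\frac13}r}.
\end{equation}
The data $F_{\neq}(0)$ and the range of $\PP_L$ satisfy the divergence constraint of Lemma \ref{lem:ode}. We combine \eqref{eq:ode1} with \eqref{eq:D}, \eqref{eq:cubic} and Plancherel's theorem. For the data we use $q(0)\leq|k,\eta,l|$, and for a flux $Q$ we use the other entry of the minimum. The result is
\begin{align*}
\norm{S(t,0)F_{\neq}(0)}_{H^5}&\lesssim\e^{-3\nu^{\frac13}t}\norm{F(0)}_{H^6},\\
\norm{S(t,s)[\PP_L\nabla_L\cdot Q_{\neq}](s)}_{H^5}&\lesssim\nu^{-\frac\kappa3}(\nu r)^{-\frac12}\e^{-3\nu^{\frac13}r}\norm{Q_{\neq}(s)}_{H^5}.
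\end{align*}
Now \eqref{eq:duhamel} and \eqref{eq:flux} give
\[
\e^{2\nu^{\frac13}t}\norm{F_{\neq}(t)}_{H^5}\lesssim\eps+M^2\nu^{-\frac\kappa3}\int_0^\infty(\nu r)^{-\frac12}\e^{-\nu^{\frac13}r}\,\dd r\lesssim\eps+\nu^{-\frac{2+\kappa}3}M^2.
\]
By \eqref{eq:exponents}, this is \eqref{eq:nonzero1}.

For \eqref{eq:nonzero2} we trade regularity for powers of time. When $k\neq0$ we have $t\leq|\eta|+hq(t)$, so
\[
\jb t\lesssim|k,\eta,l|\,q(t),\qquad q(s)\leq|\xi(s)|\lesssim\jb s|k,\eta,l|.
\]
Let $G$ have no zero mode and satisfy the divergence constraint at time $s$. Write $[S(t,s)G]$ for the $L^2$ norm of the second velocity component of $S(t,s)G$ times $\jb t^{\frac32}$, plus the $L^2$ norm of its temperature component times $\jb t^{\frac12}$. Since $\frac32+\kappa\leq3$, the bounds \eqref{eq:ode2}, \eqref{eq:D} and \eqref{eq:cubic} imply
\[
[S(t,s)G]\lesssim\lambda^{-\frac12}\jb s^\kappa\e^{-\nu^{\frac13}(t-s)}\norm G_{H^3}.
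\]
We apply this in \eqref{eq:duhamel}. By \eqref{eq:flux}, the $H^3$ norm of $[\PP_L\nabla_L\cdot(U\otimes F)_{\neq}](s)$ is $\lesssim\jb sM^2\e^{-2\nu^{1/3}s}$. The left-hand side of \eqref{eq:nonzero2} is therefore bounded by a multiple of
\[
\lambda^{-\frac12}\Big(\eps+M^2\int_0^\infty\jb s^{1+\kappa}\e^{-\nu^{\frac13}s}\,\dd s\Big)\lesssim\lambda^{-\frac12}\big(\eps+\nu^{-\frac{2+\kappa}3}M^2\big).
\]
This proves Proposition \ref{prop:nonzero}.\qed

\section{The zero modes}
In this section all functions are defined on $\RR\times\TT$. We prove the linear dispersive estimate first, and then Propositions \ref{prop:zero} and \ref{prop:Linfty}.

\subsection{Decay of the linear wave}
The following lemma is a vector form of \cite[Corollary 3.2]{CZDZW24}. Its proof uses van der Corput's lemma \cite[Chapter VIII, Proposition 2]{Stein}: if $\Phi$ is real and smooth on a bounded interval $I$, and $|\Phi^{(j)}|\geq\mu>0$ on $I$ for some $j\geq2$, then $|\int_I\e^{i\Phi}|\leq C_j\mu^{-1/j}$.

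\begin{lemma}\label{lem:disp}
For $\varphi\in W^{4,1}(\RR\times\TT;\RR^3)$ and $t>0$,
\[
\norm{\e^{t\cL}\PP\widetilde\varphi}_{L^\infty}\lesssim(\beta t)^{-\frac13}\e^{-\nu t}\norm{\varphi}_{W^{4,1}}.
\]
\end{lemma}

\begin{proof}
For $l\neq0$ put $\rho=\eta/l$. The range of the symbol of $\PP$ has the orthonormal basis
\[
n_\pm(\rho)=\tfrac1{\sqrt2}\big(\jb\rho^{-1},-\rho\jb\rho^{-1},\mp i\big),\qquad\text{and}\qquad\PP Jn_\pm=\pm i\jb\rho^{-1}n_\pm.
\]
Hence $\e^{t\cL}\PP$ has the symbol $\e^{-\nu t(\eta^2+l^2)}\sum_\pm\e^{\pm i\beta t/\jb\rho}\,n_\pm n_\pm^*$. Changing variables from $\eta$ to $\rho$, we find that $\e^{t\cL}\PP\widetilde\varphi$ is a constant multiple of $K*(\e^{\nu t\de_y^2}\Delta^2\varphi)$, where
\[
K(y,z)=\sum_\pm\sum_{l\neq0}\frac{\e^{ilz-\nu tl^2}}{|l|^3}\int_\RR\e^{i\Phi(\rho)}A_\pm(\rho)\,\dd\rho,\qquad \Phi(\rho):=yl\rho\pm\frac{\beta t}{\jb\rho},\qquad A_\pm:=\frac{n_\pm n_\pm^*}{\jb\rho^4}.
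\]
The heat semigroup is a contraction on $L^1$ and $\e^{-\nu tl^2}\leq\e^{-\nu t}$. So it suffices to bound each integral by a multiple of $\Lambda^{-\frac13}$, where $\Lambda:=\beta t$.

We have
\[
\Phi''=\pm\Lambda(2\rho^2-1)\jb\rho^{-5},\qquad \Phi'''=\pm3\Lambda\rho(3-2\rho^2)\jb\rho^{-7}.
\]
Thus $|\Phi'''|\gtrsim\Lambda$ for $\frac12\leq|\rho|\leq1$, and $|\Phi''|\gtrsim\Lambda\jb\rho^{-3}$ elsewhere. Let $I(\rho):=\int_0^\rho\e^{i\Phi}$. For $\Lambda\geq1$, van der Corput's lemma on at most three intervals gives
\[
|I(\rho)|\lesssim\Lambda^{-\frac13}+\Lambda^{-\frac12}\jb\rho^{\frac32}\lesssim\Lambda^{-\frac13}\jb\rho^{\frac32}.
\]
For $\Lambda<1$ the final bound is trivial. Since $|A_\pm|+|A_\pm'|\lesssim\jb\rho^{-4}$, an integration by parts yields
\[
\Big|\int_\RR\e^{i\Phi}A_\pm\,\dd\rho\Big|=\Big|\int_\RR I\,A_\pm'\,\dd\rho\Big|\lesssim\Lambda^{-\frac13}.\qedhere
\]
\end{proof}

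Applying the lemma to the derivatives of $w(0)$ of order at most five, and using \eqref{eq:size} and $\beta>\frac12$, we obtain
\begin{equation}\label{eq:wlin}
\norm{\wlin(t)}_{W^{5,\infty}}\lesssim\eps(\beta t)^{-\frac13}\e^{-\nu t},\qquad \norm{\wlin}_{L^2_tW^{5,\infty}}\lesssim\nu^{-\frac16}\eps.
\end{equation}

\subsection{Control of $\wrem$ and $V$ -- proof of Proposition \ref{prop:zero}}
By \eqref{eq:w}, \eqref{eq:V} and \eqref{eq:split},
\begin{align*}
\de_t\wrem&=\cL\wrem-\PP\nabla\cdot\big(\vlin\otimes w+\vrem\otimes\wlin+\vrem\otimes\wrem+R\big),\\
\de_tV&=\nu\Delta V-\nabla\cdot\big(\vlin V+\vrem V+R_V\big).
\end{align*}
In view of \eqref{eq:energy}, we must estimate each flux in the norm $\nu^{-\frac12}\norm{\cdot}_{L^2_tH^5}$. The fluxes are of three kinds.

\smallskip\noindent\emph{Fluxes from the nonzero modes.} By \eqref{eq:flux},
\[
\nu^{-\frac12}\big(\norm R_{L^2_tH^5}+\norm{R_V}_{L^2_tH^5}\big)\lesssim\nu^{-\frac23}M^2.
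\]

\smallskip\noindent\emph{Fluxes containing the linear wave.} By the Leibniz rule and \eqref{eq:wlin}, for $\varphi\in\{w,\vrem,V\}$,
\[
\nu^{-\frac12}\norm{\wlin\otimes\varphi}_{L^2_tH^5}\lesssim\nu^{-\frac12}\norm{\wlin}_{L^2_tW^{5,\infty}}\norm\varphi_{L^\infty_tH^5}\lesssim\nu^{-\frac23}M^2.
\]

\smallskip\noindent\emph{Transport by the remainder.} Let $\varphi\in\{\wrem,V\}$. The product $\overline{\vrem}\otimes\overline\varphi$ does not depend on $z$, and the $y$-component of $\overline{\vrem}$ vanishes. So this product has zero divergence, and we may replace the flux $\vrem\otimes\varphi$ by
\[
Q:=\widetilde{\vrem}\otimes\varphi+\overline{\vrem}\otimes\widetilde\varphi.
\]
Each term now has a factor with zero mean in $z$. For such a factor, Poincar\'e's inequality gives $\norm{\widetilde\varphi}_{L^2_tH^5}\leq\nu^{-\frac12}\norm\varphi_X$. By the algebra property and \eqref{eq:Z},
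\[
\nu^{-\frac12}\norm Q_{L^2_tH^5}\lesssim\nu^{-1}\norm{\wrem}_X\norm\varphi_X\leq\nu^{-\frac56}M\norm\varphi_X.
\]
The right-hand side is at most $\nu^{-\frac23}M^2$ for $\varphi=\wrem$, and at most $\nu^{-\frac56}M^2$ for $\varphi=V$.

\smallskip
Since $\wrem(0)=0$ and $\norm{V(0)}_{H^5}\lesssim\eps$, the energy estimate \eqref{eq:energy} gives
\[
\norm{\wrem}_X\lesssim\nu^{-\frac23}M^2,\qquad \norm V_X\lesssim\eps+\nu^{-\frac56}M^2.
\]
This proves Proposition \ref{prop:zero}.\qed

\subsection{The $L^\infty$ bound -- proof of Proposition \ref{prop:Linfty}}
The full flux in \eqref{eq:w} is
\[
Q:=v\otimes w+R=\big((U^2,U^3)\otimes(U^2,U^3,\Theta)\big)_0.
\]
By the Leibniz rule, the Cauchy-Schwarz inequality and \eqref{eq:Fbound}, we have $\norm{Q(s)}_{W^{5,1}}\lesssim\norm{F(s)}_{H^5}^2\lesssim M^2$. Duhamel's formula for \eqref{eq:w} reads
\[
\widetilde w(t)=\wlin(t)-\int_0^t\e^{(t-s)\cL}\PP\nabla\cdot\widetilde Q(s)\,\dd s.
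\]
Lemma \ref{lem:disp} and \eqref{eq:wlin} then give
\[
\norm{\widetilde w(t)}_{L^\infty}\lesssim\eps(\beta t)^{-\frac13}\e^{-\nu t}+M^2\int_0^\infty(\beta r)^{-\frac13}\e^{-\nu r}\,\dd r\lesssim\beta^{-\frac13}\big(\eps t^{-\frac13}\e^{-\nu t}+\nu^{-\frac23}M^2\big).
\]
This proves Proposition \ref{prop:Linfty} and completes the proof of Theorem \ref{thm:main}.\qed

\end{document}
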